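\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\begin{center}{\em #1}\end{center}}

\begin{document}

\title{Robust frequency synchronization is phase synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the Brown--Kocarev definition of synchronization by requiring one
comparison function to work for all nearby systems. We prove that, in any
finite dimension, a convex constraint on mean frequencies which survives
$C^1$-small perturbations is obeyed by the phases themselves, up to a
uniformly bounded error. Hence robust frequency synchronization and robust
phase synchronization coincide. We also prove that a convex set of frequencies
which such perturbations cannot enlarge is a rational polytope.
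\end{abstract}
\maketitle

Coupled systems can agree in several ways. Their states may
converge~\cite{pc}, their phases may stay a bounded distance
apart~\cite{rpk}, or only their mean frequencies may match. Brown and
Kocarev~\cite{bk} brought these phenomena under one definition. One measures a
property of each sub-system, and calls the sub-systems synchronized if some
comparison function $h$ of the two measurements vanishes. Related frameworks
appear in Refs.~\cite{bfnp,bpp}.

That definition has two weaknesses. It is satisfied by accident: $h\equiv0$
always works, and even the usual comparison of frequencies accepts two
uncoupled clocks that happen to run at the same rate. It also says nothing
about when one type of synchronization implies another. The basic case is
whether equal mean frequencies force a bounded phase difference. In general
they do not, because the difference can grow sublinearly.

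Positive answers are known for special classes. Frequency and phase locking are
equivalent in Kuramoto networks with all-to-all or generic
coupling~\cite{hlz}. Mode locking bounds the phase deviations of
quasiperiodically forced circle maps~\cite{bj}. Deviations are also bounded for
homeomorphisms of the two-torus whose rotation set has
interior~\cite{az,lt}. The closest results concern stable rotation sets on the
two-torus. Guih\'eneuf and Koropecki~\cite{gk} showed that a rotation set which
cannot be enlarged by $C^0$-small perturbations is a rational polygon, with
bounded deviations even for pseudo-orbits. Such perturbations may change
derivatives arbitrarily, and can close any near return. Under the weaker
hypothesis of $C^1$ stability, Guih\'eneuf~\cite{gui} showed that the extreme
points are rational. This does not bound the deviations or the number of
extreme points.

In this letter we make persistence part of the definition, and obtain both
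conclusions from $C^1$ stability, in every dimension. No hyperbolicity,
genericity or special form of coupling is assumed. The main obstacle is that
the closing lemmas with time or rotation control~\cite{ac,gui} do not apply at
resonant periodic points, and phase can accumulate along a continuum of such
points. We treat these sets by a variational argument.

Write the two sub-systems as
\begin{equation}\label{sys}
\frac{dz}{dt}=X(z,t),\qquad z=(x,y)\in M=\T^a\times\R^b,\qquad d=a+b,
\end{equation}
where $\T=\R/\Z$. The field $X$ is $C^1$ and has period one in $t$; autonomous
fields are included. Let $F$ be the period map, and let $K$ be a compact set
with $F(K)\subset\operatorname{int}K$. All trajectories start in $K$ at $t=0$.
A statement holds for {\em nearby systems} if it holds for all fields of period
one that are sufficiently $C^1$-close to $X$, on a neighborhood of the region
swept out by these trajectories.

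\medskip\noindent{\bf Definition} {\em The sub-systems are robustly
synchronized on $K$, with respect to the properties $g_x,g_y$ and the
comparison function $h$, if
\[
\|h[g_x(x),g_y(y)]\|=0
\]
on every trajectory of every nearby system, with $g_x$, $g_y$ and $h$ held
fixed.}\medskip

Suppose that $r$ phases, measured in cycles, are defined on the same
neighborhood. They form a continuous function $\phi(z,t)\in\T^r$ of period one
in $t$. Along a trajectory we unwrap it to a continuous curve $\phi(t)\in\R^r$.
The {\em frequency vectors} of the trajectory are the limit points of
$\phi(t)/t$ as $t\to\infty$. Let $\Omega_X$ be the convex hull of the frequency
vectors of all trajectories.

\medskip\noindent{\bf Theorem 1} {\em Let $\Omega\subset\R^r$ be nonempty,
closed and convex. The following are equivalent.

(a) For all nearby systems, every trajectory with an integer period has its
frequency vector in $\Omega$.

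(b) For all nearby systems, all frequency vectors lie in $\Omega$.

(c) There is a constant $C$ such that every trajectory of every nearby system
satisfies}
\[
\dist\big(\phi(t)-\phi(s),\,(t-s)\Omega\big)\le C\qquad(0\le s\le t).
\]

\noindent{\bf Theorem 2} {\em If $\Omega_Y\subset\Omega_X$ for all nearby
systems $Y$, then $\Omega_X$ is a polytope with rational vertices, and (c)
holds with $\Omega=\Omega_X$.}\medskip

The proofs work with the period map. They therefore also apply to every $C^1$
diffeomorphism of $\T^d$ homotopic to the identity, with the coordinates as
phases and $\Omega_X$ the convex hull of the rotation set. We first apply the
theorems to the familiar types of synchronization, and then prove them.

\head{Frequency Synchronization}

Here the comparison is $n_x\omega_x-n_y\omega_y=0$, with $n_x,n_y$ nonzero.
Uncoupled autonomous oscillators with nonzero frequencies never satisfy it
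robustly, since one of them can be sped up by a factor close to one.

The ratio $n_x/n_y$ need not be assumed rational. Trajectories with integer
period have rational frequency vectors. If an irrational ratio holds robustly,
then (a) holds with $\Omega=\{0\}$, and (c) shows that neither phase rotates
at all.

\head{Phase Synchronization}

Take $\Omega=\{n_x\omega_x=n_y\omega_y\}$. Condition (c) says that
$n_x\phi_x-n_y\phi_y$ stays within a fixed distance of its initial value. Thus
{\em the sub-systems are robustly frequency synchronized if and only if they
are robustly phase synchronized for some tolerance}. The tolerance may be
large, but it is the same for all trajectories and all nearby systems. Other
choices of $\Omega$ cover networks, clusters, and locking ratios confined to an
interval.

For autonomous phase coherent systems only autonomous perturbations are needed.
Suppose that the phase $\phi_x$ is an angle coordinate with $d\phi_x/dt>0$, and
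use it as time. Then $F$ is a return map, and small periodic perturbations of
the reduced system correspond to small autonomous perturbations of $X$. When
$\Omega$ is a cone, as above, (a)--(c) do not depend on this change of time.

A plateau under detuning of the natural frequencies is not enough. Consider
\[
\dot\phi_x=\nu_x-\sin2\pi(\phi_x-\phi_y-\vartheta),\qquad
\dot\phi_y=\nu_y,\qquad \dot\vartheta=s^2,\qquad \dot s=-s^3
\]
on $K=\T^3\times[-1,1]$. Since $s\to0$, the quantity
$\phi_x-\phi_y-\vartheta$ is bounded whenever $|\nu_x-\nu_y|<1$. The mean
frequencies agree throughout this range. However,
$\phi_x-\phi_y=\frac12\ln t+O(1)$ if $s(0)\ne0$. In agreement with Theorem 1,
adding a small constant to $\dot\vartheta$ unlocks the frequencies.

\head{Identical, Lag and Generalized Synchronization}

In these cases $h$ is a continuous function of $z(t)$ and $z(t+\tau)$, for
example $\max(|x(t)-y(t+\tau)|-\epsilon,0)$. If the time average of $\|h\|$
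vanishes robustly, then $\|h\|\to0$ on every trajectory. This is an immediate
consequence of Pugh's closing lemma~\cite{pugh}, which makes any nonwandering
point periodic by a $C^1$-small perturbation. Otherwise some orbit of $F$ would
have a limit point on whose trajectory $h$ is not identically zero. Closing
that point gives a periodic trajectory with positive average. So for these
types too, a robust agreement on average is an agreement in time.

\head{Loops}

Clearly (c) implies (b), and (b) implies (a). From now on we assume (a). Choose
compact sets $K_0,K_1$ so that each of $F(K),K_0,K_1,K$ lies in the interior of
the next. The letter $G$ denotes the period map of a nearby system. Its orbits
lie in $K_0$ after one step.

For $z'$ close to $F(z)$, let $c(z,z')\in\R^r$ be the change of phase along the
trajectory from $z$ during one period, continued along the segment from $F(z)$
to $z'$. The function $c$ is continuous, and
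$c(z,z')\equiv\phi(z',0)-\phi(z,0)$ modulo $\Z^r$. The change of phase of a
nearby system in one period is $c(z,G(z))$, because the two vectors are close
and congruent.

A {\em loop} is a cyclic sequence $z_1,\dots,z_T$ in $K_1$ whose {\em jumps}
$|z_{n+1}-F(z_n)|$ are below a small fixed constant. Its {\em winding} is
$W=\sum c(z_n,z_{n+1})\in\Z^r$. Being integral, $W$ does not change when the
points are moved slightly. An orbit segment $z_0,\dots,z_T$ with nearby ends
gives the loop $z_1,\dots,z_T$. Its winding is the change of phase along the
segment plus $\tilde\phi(z_0)-\tilde\phi(z_T)$, where $\tilde\phi$ is a local
real branch of $\phi(\cdot,0)$.

Call a loop {\em allowed} if $W/T\in\Omega$, and {\em forbidden} otherwise. If
two points of a loop are close, we can {\em split} it into two loops by
exchanging their successors. The durations add. So do the windings, since the
discrepancy is a small integer vector. By convexity, splitting a forbidden loop
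leaves at least one forbidden loop.

Hypothesis (a) enters through the following criterion. There is
$\delta\in(0,1)$ such that, for every nearby $G$, a loop is allowed whenever its
{\em errors} $e_n=G^{-1}(z_{n+1})-z_n$ satisfy
\begin{equation}\label{lip}
|e_n|\le\delta,\qquad |e_n-e_{n'}|\le\delta\,|z_n-z_{n'}|
\quad\text{for all }n,n'.
\end{equation}
To see this, extend each component of $z_n\mapsto e_n$ to $M$ with the same
bound and Lipschitz constant~\cite{mcs}. Mollify, and restore the finitely many
prescribed values with arbitrarily small bumps. We get a smooth $u$ with
$u(z_n)=e_n$ and $C^1$ norm $O(\delta)$. The loop is a periodic orbit of
$G\circ({\rm id}+u)$. After a cutoff, this map agrees on $K_1$ with
$F\circ\eta$, where $\eta$ is $C^1$-close to the identity and equals it outside
a compact subset of $\operatorname{int}K$.

Let $\Phi_t$ be the evolution of Eq.~(\ref{sys}) from time $0$ to time $t$. Let
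$\chi(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ near $t=1$. Put
\[
\Gamma_t=\Phi_t+\chi(t)(\Phi_t\circ\eta-\Phi_t),\qquad
Y=(\partial_t\Gamma_t)\circ\Gamma_t^{-1}.
\]
Since $\partial_t\Phi_t=X(\Phi_t,t)$ is $C^1$, the field $Y$ is $C^1$ and tends
to $X$ in $C^1$ as $\eta\to{\rm id}$. It equals $X$ near $t=0$ and $t=1$, and
extends by $X$ outside $\Gamma_t(K)$. Its period map is $F\circ\eta$, so (a)
shows that the loop is allowed.

\head{Returns Away from Short Periodic Orbits}

The first lemma is a form of Pugh's linear algebra lemma~\cite{pugh}. We prove
it with the matrix normalization of Tyler and Forster~\cite{tf}.

\medskip\noindent{\bf Lemma 1} {\em Let $H_0,\dots,H_{N-1}$ be invertible
$d\times d$ matrices. There are an invertible $L$ and symmetric positive
definite $Q_n$ with $\sum Q_n=I$ such that, with $A_n=H_nL$ and
$s_n=1/\|A_n^{-1}\|$,}
\[
\|Q_n\|\le d/N,\qquad \|A_nQ_n\|\le s_n\,d/N.
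\]

\noindent{\em Proof.} Minimize $\sum\ln\|L^{-1}H_n^{-1}\|_2^2$ over $\det L=1$,
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The minimum exists because
$\|L^{-1}\|_2\le\|L^{-1}H_n^{-1}\|_2\|H_n\|$. Put
\[
Q_n=\frac dN\,\frac{A_n^{-1}(A_n^{-1})^{\sf T}}{\|A_n^{-1}\|_2^2}.
\]
Varying $L^{-1}$ to $e^{sE}L^{-1}$ shows that $\operatorname{tr}(E\sum Q_n)=0$
for all traceless $E$. Thus $\sum Q_n$ is scalar, and its trace is $d$. Finally,
$\|Q_n\|\le\operatorname{tr}Q_n=d/N$ and
$\|A_nQ_n\|=(d/N)\|A_n^{-1}\|/\|A_n^{-1}\|_2^2\le s_nd/N$. $\Box$\medskip

The next lemma is Guih\'eneuf's closing lemma with rotation control~\cite{gui},
in a form that is uniform in $G$ and admits long periodic orbits. The shortcuts
in its proof are those of Refs.~\cite{hay,bc,ac}.

\medskip\noindent{\bf Lemma 2} {\em There is $N$ such that every $p\in K_0$
which is not periodic under $F$ with period at most $N$ has a neighborhood $B$
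with the following property. For all $G$ close enough to $F$, every orbit
segment of $G$ with both ends in $B$ gives an allowed loop.}\medskip

\noindent{\em Proof.} On an open ball $D\subset\R^d$ centered at $0$, let
$\varrho(x)$ be the distance to the boundary. Take a Whitney partition of $D$
into cubes, with $0$ interior to one of them. We can arrange that the cube
containing $x$ has diameter at most $\varrho(x)/100$, and that the ball of
radius $\varrho(x)/2$ about $x$ meets at most $J=J(d)$ cubes. Choose $N$ so that
$\tau=d/N$ satisfies $(4/\delta)^{2J}\tau\le\delta/100$.

Apply Lemma 1 to $H_n=DF^n(p)$, and set $\Psi_n(x)=G^n(p+Lx)$. Take $D$ small
and $G$ close to $F$. Then the {\em levels} $U_n=\Psi_n(D)$, $0\le n<N$, are
small and disjoint, and $\|D\Psi_n-A_n\|\le s_n/2$ on $D$. In particular,
\begin{equation}\label{low}
|\Psi_n(x)-\Psi_n(x')|\ge s_n|x-x'|/2.
\end{equation}
Let $B$ be the image under $\Psi_0$ of the interior of the cube containing $0$.

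Suppose that a segment with ends in $B$ gives a forbidden loop. Since $G$ is
injective, the loop meets the levels only in complete passages
$\Psi_n(x^n)$, $0\le n\le N$, which we call {\em strands}. The error at level
$n$ is $\Psi_n(x^{n+1})-\Psi_n(x^n)$, and all errors outside the levels vanish.
Each strand has $x^0=\alpha$ and $x^1=\dots=x^N=\beta$, with $\alpha$ and
$\beta$ in the same cube. Whenever two strands share a cube, split at level $0$
and keep a forbidden loop. Eventually each cube holds at most one strand.

Now reroute every strand through
\[
x^n=\alpha+(Q_0+\dots+Q_{n-1})(\beta-\alpha).
\]
These points lie within $\varrho(\alpha)/100$ of $\alpha$. By Lemma 1 the error
at level $n$ is at most $\tau s_n\varrho(\alpha)$. Call the resulting strands
{\em original}.

We treat the levels $n=0,\dots,N-1$ in turn. While two points of level $n$
violate the second inequality in (\ref{lip}), split there and keep a forbidden
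loop. One strand survives. It follows one of the two strands up to level $n$
and the other afterwards, so no new errors appear at other levels. It remains
to bound the new errors at level $n$.

When work on level $n$ begins, its steps belong to distinct original strands.
Put each in a group by itself, and unite the two groups at each split. For a
group $\mathcal G$, let $\lambda(\mathcal G)$ be the diameter of the set of
points $z$ and $z+e$ of its original steps. Let $\varrho_{\mathcal G}$ be the
largest $\varrho(\alpha)$ among its members, attained at $\alpha_*$. The current
error of the group is at most $\lambda(\mathcal G)$. A violation means
$|z-z'|<(|e|+|e'|)/\delta$, so uniting two groups multiplies the larger diameter
by at most $4/\delta$. Hence
\[
\lambda(\mathcal G)\le(4/\delta)^{|\mathcal G|-1}\tau s_n\varrho_{\mathcal G}.
\]
If $|\mathcal G|\le2J$, this is at most $\delta s_n\varrho_{\mathcal G}/100$. By
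(\ref{low}), all the $\alpha$ of the group then lie within
$\varrho_{\mathcal G}/25$ of $\alpha_*$. They occupy distinct cubes, so
$|\mathcal G|\le J$. By induction no group ever has more than $J$ members.

The current step of a group starts at $\Psi_n(x)$ with
$\varrho(x)\ge\varrho_{\mathcal G}/2$. By (\ref{low}), this point is at least
$s_n\varrho_{\mathcal G}/4$ from the complement of $U_n$. Its error is therefore
at most $\delta/25$ times that distance. This gives (\ref{lip}) for pairs of
points not in a common level, and the splitting gives it for the other pairs.
The final loop is forbidden and satisfies (\ref{lip}), a contradiction. $\Box$

\head{Drift Along Short Periodic Orbits}

Put $m=N!$ and $P=\{z\in K_0:F^m(z)=z\}$. This compact invariant set contains
all points not covered by Lemma 2. It may be fractal, and the minimal period may
vary along it.

\medskip\noindent{\bf Lemma 3} {\em There is $\epsilon>0$ such that every loop
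in $P$ with jumps at most $\epsilon$ is allowed.}\medskip

\noindent{\em Proof.} We replace $F$ by an isometry, and find a slowly drifting
loop by minimizing an action. Its errors satisfy (\ref{lip}) by a crossing
argument modeled on Mather's graph theorem~\cite{mather}.

{\em Step 1: An isometric model.} The frequency vector is continuous on $P$ and
takes values in $m^{-1}\Z^r$. It divides $P$ into finitely many compact
invariant parts, and a loop with small jumps stays in one part. So we may assume
that it has a constant value $\omega_0$. By (a), $\omega_0\in\Omega$.

On $M^m$ let $\sigma$ be the cyclic shift $(\sigma\xi)_i=\xi_{i+1}$,
$i\in\Z/m$. Let $\hat P$ be the image of $P$ under
$z\mapsto(z,F(z),\dots,F^{m-1}(z))$. This map has a Lipschitz constant $C_1$ on
$K_1$, and on $P$ it conjugates $F$ to the isometry $\sigma$. The distance
between $\sigma$-orbits is $\bar d(\xi,\xi')=\min_j|\sigma^j\xi-\xi'|$.

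Near $\hat P$ define
\[
b(\xi)=\frac1m\sum_{k=0}^{m-1}\sum_{i<k}\big[c(\xi_i,\xi_{i+1})-\omega_0\big],
\qquad
\Theta(\xi)=\phi(\xi_0,0)+b(\xi)\pmod{m^{-1}\Z^r}.
\]
The sum $\sum_{i=0}^{m-1}c(\xi_i,\xi_{i+1})$ is integral and continuous, so it
equals $m\omega_0$ near $\hat P$. It follows that
\[
I(\xi,\xi')=c(\xi_0,\xi'_0)-\omega_0+b(\xi')-b(\xi)
\]
vanishes when $\xi'=\sigma\xi$. Also $I\equiv\Theta(\xi')-\Theta(\xi)$, so
$\Theta$ is $\sigma$-invariant.

A {\em chain} is a cyclic sequence near $\hat P$ with small steps for $\bar d$.
Its {\em drift} $w\in m^{-1}\Z^r$ is the sum of the small increments of
$\Theta$. Drift adds when a chain is cut along a short chord, changes sign under
reversal, and vanishes for chains of small $\bar d$-diameter. If each
$\xi^{n+1}$ is close to $\sigma\xi^n$, the coordinates $\xi^n_0$ form a loop,
and summing $I$ gives
\begin{equation}\label{drift}
W/T=\omega_0+w/T.
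\end{equation}

The span of the drifts of chains in $\hat P$ with steps at most $\epsilon$
decreases with $\epsilon$. It therefore equals a fixed subspace $\Lambda$ for
all small $\epsilon$. Suppose the lemma is false. Then (\ref{drift}) gives
points of $\omega_0+\Lambda$ outside $\Omega$ that tend to $\omega_0$, because
the increments of $\Theta$ tend to zero with the jumps. So there is a linear
form $\ell$, nonzero on $\Lambda$, with $\ell(\omega-\omega_0)\le0$ on
$\Omega\cap(\omega_0+\Lambda)$. Call a chain {\em positive} if $\ell(w)>0$. By
reversal, $\hat P$ contains positive chains with arbitrarily small steps.

{\em Step 2: A track.} Among the positive chains $x_1,\dots,x_k$ in $\hat P$
with steps at most $\epsilon$, take one with $k$ least. Then
$\bar d(x_i,x_j)>\epsilon$ unless $i$ and $j$ are equal or adjacent. Join $x_i$
by a segment to the nearest $\sigma$-image of $x_{i+1}$. Let $S_i$ be the union
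of the $\sigma$-images of this segment, and let $S=\bigcup S_i$.

From now on all lengths are in units of $\epsilon$. If the cyclic distance
between $i$ and $j$ is at least $3$, then
\begin{equation}\label{gap}
\dist(S_i,S_j)>1/\sqrt2 .
\end{equation}
Indeed, take a point on each of two segments, at distance $s$. Average the four
squared distances between endpoints, using the barycentric weights of these
points. The average exceeds $1$, and it is at most $s^2+\frac14+\frac14$.

{\em Step 3: A minimizing chain.} We shall fix a small absolute constant
$\kappa$, then a small $\mu$ with $1/\mu$ an integer at least $m$, and finally
let $\epsilon\to0$. For a chain $\xi^1,\dots,\xi^T$ put
\[
v^n=\sigma^{-1}\xi^{n+1}-\xi^n,\qquad \rho_n=\dist(\xi^n,S),\qquad
E=\sum_n\big(|v^n|^2+\mu^2\rho_{n+1}^2+\mu^2\kappa^4\big).
\]
Minimize $E$ over all positive chains, of any duration, with $|v^n|\le1/8$ and
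$\rho_n\le1/8$. Going once around $S$ gives such a chain. A bound on $E$ bounds
$T$, so a minimizer exists.

We claim that the constraints are not active. Consider an arc of the minimizer
between consecutive points with $\rho\le\kappa$. Let it have $q$ steps and
length $\lambda=\sum|v^n|$. Its cost is at least
\[
\lambda^2/q+(q-1)\mu^2\kappa^2\ge\min(\lambda^2,\mu\kappa\lambda).
\]
Cut the arc into at most $1+8\lambda$ pieces of length at most $1/4$, and take
points of $S$ nearest to the cuts. Consecutive ones are within $\bar d$-distance
$1/2$. By (\ref{gap}), they can be joined modulo $\sigma$ along at most three
segments of $S$.

This gives a competing arc with the same increment of $\Theta$. In a frame
moving with $\sigma$, go straight to $S$ in $1/\mu$ steps. Follow $S$ in steps
of length at most $\mu\kappa^2$, using at most $2/(\mu\kappa^2)$ steps per
segment. Wait fewer than $m$ steps with $v=0$ to reach the correct
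$\sigma$-image, and leave $S$ in $1/\mu$ steps. The cost is at most
$C_0\mu\kappa^2(1+\lambda)$, where $C_0\ge1$ is absolute.

Fix $\kappa$ with $(1+2C_0)\kappa\le1/100$. Minimality gives
$\lambda\le2C_0\kappa$. If no point had $\rho\le\kappa$, the same comparison
would give this bound for the whole chain, whose drift would then vanish. Hence
$|v^n|\le1/100$ and $\rho_n\le1/100$ for all $n$.

Since $\sigma^m={\rm id}$, we may also replace one step by $m+1$ equal steps in
the moving frame. This saves at least $|v^n|^2/2$ and costs at most $m\mu^2/2$.
Therefore
\begin{equation}\label{speed}
|v^n|\le\sqrt m\,\mu .
\end{equation}
Let $y^n\in S$ be nearest to $\xi^n$. Replacing $\rho_n^2$ by $|\xi^n-y^n|^2$
gives a quadratic function that bounds $E$ from above and agrees with it at the
minimizer. Its gradient vanishes there, so
\begin{equation}\label{EL}
(2+\mu^2)\,\xi^n=\sigma\xi^{n-1}+\sigma^{-1}\xi^{n+1}+\mu^2y^n .
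\end{equation}

{\em Step 4: Separation and crossing.} We show that, for $n\not\equiv n'$ modulo
$T$ and $\Delta=|\xi^n-\xi^{n'}|$,
\begin{equation}\label{cross}
\Delta\ge\mu^2\kappa^4,\qquad |v^n-v^{n'}|\le200\sqrt m\,\mu\Delta .
\end{equation}
By (\ref{speed}) we may assume $\Delta\le1/100$.

We can bend the future of $\xi^n$ so that it starts at a nearby point
$x=\xi^n+a$. To do so, add $(1-j\mu)\sigma^ja$ to $\xi^{n+j}$ for
$0\le j\le1/\mu$. In the quadratic upper bound, the linear terms at interior
points cancel by (\ref{EL}). The cost of the future thus increases by at most
$-2\langle v^n,a\rangle+2\mu|a|^2$. Bending the past in the same way, so that it
ends at $x$, increases its cost by at most $2\langle v^n,a\rangle+2\mu|a|^2$.
Below, $|a|\le\Delta$, so the constraints remain satisfied.

The two indices divide the chain into arcs $\alpha$, from $n$ to $n'$, and
$\beta$, from $n'$ back to $n$. When closed up, one of them is positive, say
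$\beta$. For small $\epsilon$ it has more than $2/\mu$ steps. Bend both its ends
to a point $x$. The result is a competitor, so $E(\alpha)\le A_{n,n'}(x)$, where
\[
A_{n,n'}(x)=2\langle v^n,x-\xi^n\rangle-2\langle v^{n'},x-\xi^{n'}\rangle
+2\mu\big(|x-\xi^n|^2+|x-\xi^{n'}|^2\big).
\]
Taking $x=\xi^n$ gives $\mu^2\kappa^4T_\alpha\le\Delta$, where $T_\alpha\ge1$ is
the number of steps of $\alpha$. This proves the first inequality in
(\ref{cross}). It also bounds $T_\alpha$ independently of $\epsilon$, so
$\alpha$ has zero drift.

Consequently the arc $\alpha\beta\alpha$, with its ends bent to a point $x'$, is
also a positive competitor. This gives $-E(\alpha)\le A_{n',n}(x')$. Place $x$
and $x'$ symmetrically about the midpoint of $\xi^n$ and $\xi^{n'}$, with
$x'-x$ of length $\Delta$ and in the direction of $v^n-v^{n'}$. Adding the two
inequalities yields
\[
0\le-2|v^n-v^{n'}|\,\Delta+4\mu\Delta^2,
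\]
which proves (\ref{cross}).

{\em Step 5: Return to $F$.} Define the defect
$R(\xi)_i=F^{-1}(\xi_{i+1})-\xi_i$. It is $C^1$, commutes with $\sigma$, and
vanishes on $\hat P$. In units of $\epsilon$ it is affine up to $o(1)$ on sets
of bounded diameter, uniformly as $\epsilon\to0$. Hence $R=o(1)$ on $S$.
Applying $R$ to (\ref{EL}) gives
\[
(2+\mu^2)\max_n|R(\xi^n)|\le2\max_n|R(\xi^n)|+o(1),
\]
so $R(\xi^n)=o(1)$ uniformly in $n$.

Put $z_n=\xi^n_0$. Then $\xi^n_i=F^i(z_n)+o(1)$ for $0\le i<m$, and
$\Delta\le C_1|z_n-z_{n'}|+o(1)$. The errors of the loop $(z_n)$ for $G=F$ are
\[
e_n=v^n_0+R(\sigma^{-1}\xi^{n+1})_0=v^n_0+o(1).
\]
The lower bound on $\Delta$ in (\ref{cross}) absorbs both $o(1)$ terms. For
small $\epsilon$ we obtain
\[
|e_n-e_{n'}|\le402\sqrt m\,C_1\mu\,|z_n-z_{n'}|.
\]
Choose $\mu$ so that this constant is at most $\delta$. Then (\ref{lip}) holds
for small $\epsilon$, and the loop is allowed.

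On the other hand, moving each $\xi^n$ to a nearest point of $\hat P$ shows that
the drift $w$ lies in $\Lambda$. Since $\ell(w)>0$, Eq.~(\ref{drift}) shows that
the loop is forbidden. This contradiction proves the lemma. $\Box$

\head{Bounded Deviations}

We now prove (c), cutting orbits into loops much as in Ref.~\cite{gk}. Take
$\epsilon$ from Lemma 3. Choose an open neighborhood $V$ of $P$, a finite set
$P_0\subset P$, and a map $\pi:V\to P_0$ that moves points very little. We
require that, for nearby $G$, it take every orbit segment in $V$ to a sequence
with jumps at most $\epsilon$. Cover $K_0\setminus V$ by neighborhoods
$B_1,\dots,B_{J_1}$ from Lemma 2. One neighborhood of $X$ serves for all of
them. A {\em sojourn} is a maximal run of consecutive points of an orbit segment
in $V$.

Cut any orbit segment of $G$ in $K_0$ as follows. If the current point is
outside $V$, choose a $B_j$ containing it, advance to the last visit to $B_j$,
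and take one more step. If it is in $V$, advance to the last point of the
current sojourn with the same image under $\pi$, and take one more step. Stop at
the end of the segment.

Each $B_j$ is used at most once. So at most $J_1+1$ sojourns are treated, and
each uses a point of $P_0$ at most once. There are thus at most
$J_1+(J_1+1)|P_0|$ advances, and no more single steps.

By Lemmas 2 and 3, the change of phase in an advance of duration $T$ lies within
a bounded distance of $T\Omega$. A single step, or a fraction of a period,
contributes a bounded error. By convexity,
$T\Omega+T'\Omega=(T+T')\Omega$. Adding the contributions gives (c), with a
constant independent of the trajectory and the nearby system. This proves
Theorem 1. $\Box$

\head{Stable Frequency Sets}

For Theorem 2, hypothesis (a) holds with $\Omega=\Omega_X$. By the ergodic
theorem, $\Omega_X$ is the compact set of averages $\int c(z,F(z))\,d\nu$ over
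$F$-invariant probability measures $\nu$ on $K$. Each extreme point $\omega$ is
the average for an ergodic $\nu$ (compare Ref.~\cite{mz}). We must show that the
extreme points are rational and finite in number.

Let $\gamma_i=(W_i,T_i)$, $1\le i\le j$, list the windings and durations of the
loops in $P_0$ that have jumps at most $\epsilon$ and no repeated point. They
are allowed, by Lemma 3. Apply $\pi$ to an orbit segment in $V$, and erase
closed sub-loops as they form. This writes its change of phase and its duration
as a bounded vector plus $\sum k_i\gamma_i$, with integers $k_i\ge0$.

If $\nu(V)=1$, a typical orbit stays in $V$. Then $\omega$ is a convex
combination of the $W_i/T_i$. Being extreme, it is one of them.

Otherwise, some $B$ among $B_1,\dots,B_{J_1}$ has
$\nu(B)\ge\nu(K_0\setminus V)/J_1>0$. Consider the loops given by first returns
to $B$. Let $n_{\rm out}$ count their points outside $V$. Kac's formula gives
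\[
\int_BT\,d\nu=1,\qquad \int_BW\,d\nu=\omega,\qquad
\int_Bn_{\rm out}\,d\nu=\nu(K_0\setminus V).
\]
The correction involving $\tilde\phi$ integrates to zero because the return map
preserves $\nu|_B$. All these loops are allowed, and $\omega$ is an average of
their ratios $W/T$. Since $\omega$ is extreme, $W/T=\omega$ almost everywhere.
In particular, $\omega$ is rational.

By the third identity, one of the loops with $W/T=\omega$ has
$n_{\rm out}\le J_1$, and hence at most $J_1+1$ sojourns. For this loop
\[
(W,T)=\gamma_0+\sum k_i\gamma_i,
\]
where the integer vector $\gamma_0$ belongs to a finite set independent of
$\omega$.

If there were infinitely many extreme points, infinitely many would share one
$\gamma_0$. By Dickson's lemma, two distinct ones, $\omega$ and $\omega'$, would
have $k_i\le k_i'$ for all $i$. Then
$(W',T')=(W,T)+\sum(k_i'-k_i)\gamma_i$. This makes $\omega'$ a convex
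combination of points of $\Omega_X$ in which $\omega$ has positive weight. That
contradicts extremality, and proves Theorem 2. $\Box$

\medskip
In conclusion, requiring a comparison to persist under perturbation excludes
accidental agreement of frequencies and links the different types of
synchronization. A robust convex constraint on the frequencies is determined by
the periodic trajectories of nearby systems, and the phases obey it at all times
up to a bounded error. Our argument does not give an explicit value for that
error. It also leaves open the cases of noise, of perturbations that are small
in $C^2$, and of purely autonomous perturbations of flows with no monotone
phase.

\end{document}
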